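\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Hone}{\mathcal{H}^1}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cl}{\mathrm{cl}\,}
\newcommand{\dive}{\mathrm{div}\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of regularity for a partitioning problem]{A Short Proof of Regularity for a Planar Partitioning Problem with Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider partitions $\{S_0,\dots,S_N,G\}$ of the plane that minimize $\sum_{\ell} c_\ell P(S_\ell)$ when the areas of $S_1,\dots,S_N$ are prescribed and $|G|\leq\delta$. Novack proved that for $\delta>0$ each $\partial S_\ell$ is $C^{1,1}$ and is made of finitely many arcs of constant curvature, which end only at cusps of $G$. We give a short proof that uses no density estimates, monotonicity formula, blow-ups, or symmetrization, and quotes no regularity theorem. Its main step compares an arc of a boundary curve with its chord. The same argument gives regularity up to the boundary for the problem on the ball.
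\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A planar soap bubble cluster of least perimeter is bounded by circular arcs meeting in threes \cite{Alm76,Mor94a}. If the films may hold some liquid, the liquid collects at the junctions and rounds off the corners of the bubbles. Novack \cite{Nov} established this picture for arbitrary positive surface tensions: the bubbles are of class $C^{1,1}$, and the liquid region has finitely many cusps. He attributes the case of equal tensions to Brakke and Morgan \cite{BM98}. The proof in \cite{Nov} passes through an infiltration lemma, density estimates, a monotonicity formula, a classification of blow-up cones, the regularity of volume-constrained perimeter minimizers, and the equality case of a symmetrization inequality.

A more direct route was taken recently by Wellington \cite{Wel}, who treats equal tensions and prescribed liquid volume in every dimension. He shows that each bubble is by itself an almost-minimizer of perimeter. He then invokes the regularity theory for almost-minimizers, followed by a sharp regularity theorem for the two membranes problem. Caroccia \cite{Car17} had earlier reduced the regularity of Cheeger clusters to that of almost-minimizers.

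The purpose of this note is to show that the planar theorem needs none of these regularity theories. Apart from elementary properties of perimeter, we use one result of geometric measure theory: the boundary of an \emph{arbitrary} planar set of finite perimeter decomposes into rectifiable Jordan curves.

\subsection{Statement of the problem}
Fix $N\geq2$, weights $c_0,\dots,c_N>0$, and $\delta>0$. A cluster is a partition $\Sc=(S_0,\dots,S_N,G)$ of $\R^2$ into sets of finite perimeter. We call the sets $S_\ell$ its chambers, and its energy is
\[
\F(\Sc)=\sum_{\ell=0}^N c_\ell P(S_\ell)\,.
\]
Given $\mm\in(0,\infty)^N$, the class $\mathcal{A}_\delta^\mm$ is defined by the constraints
\[
(|S_1|,\dots,|S_N|)=\mm\,,\qquad |G|\leq\delta\,.
\]
Let $B$ be the open unit ball and let $h\in BV(\partial B;\{1,\dots,N\})$. The class $\mathcal{A}_\delta^h$ is defined by requiring that $S_0=\R^2\setminus B$, that $|G|\leq\delta$, and that $S_\ell$ have trace $\{h=\ell\}$ on $\partial B$ for $1\leq\ell\leq N$. Both classes contain minimizers \cite[Section 3]{Nov}; our concern is their regularity.

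\subsection{Main results}
The curvature of $\partial S_\ell$ is signed so that it is positive when $S_\ell$ is a disk. An \emph{arc of curvature $\kappa$} is a segment, a circular arc, or a full circle with that curvature. The main theorem is \cite[Theorem 1.1]{Nov}, to which we add a formula for $\kappa_{\ell m}$.

\begin{theorem}[Regularity on $\R^2$]\label{thm:plane}
Let $\Sc$ minimize $\F$ in $\mathcal{A}_\delta^\mm$, with $\delta>0$. After a modification on null sets, the chambers are open, $G=\R^2\setminus\bigcup_\ell\cl S_\ell$, and there are constants $\kappa_0,\dots,\kappa_N$ for which the following hold.
\begin{enumerate}[label=(\roman*)]
\item Each $\partial S_\ell$ is a finite union of disjoint $C^{1,1}$ Jordan curves. No point lies on the boundaries of three chambers.
\item For $\ell\neq m$, the set $\partial S_\ell\cap\partial S_m$ has finitely many components. Each is a point or an arc of curvature
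\begin{equation}\label{eq:kappa}
\kappa_{\ell m}=\frac{c_\ell\kappa_\ell-c_m\kappa_m}{c_\ell+c_m}\,.
\end{equation}
The isolated points and the endpoints of the arcs belong to $\partial G$.
\item The set $\partial S_\ell\cap\partial G$ has finitely many components, each an arc of curvature $\kappa_\ell$. Every endpoint of such an arc is a cusp of $G$: for some $m\neq\ell$, it is also an endpoint of an arc of $\partial S_m\cap\partial G$ and of an arc of $\partial S_\ell\cap\partial S_m$, and the three arcs are tangent there.
\end{enumerate}
\end{theorem}

The isolated points in $(ii)$ are degenerate arcs, at which two chambers just touch. They correspond to case $(iii)$ of \cite[Theorem 5.1]{Nov}. Our method also yields the companion result \cite[Theorem 1.4]{Nov}.

\begin{theorem}[Regularity on the Ball]\label{thm:ball}
Let $\Sc$ minimize $\F$ in $\mathcal{A}_\delta^h$, with $\delta>0$. After a modification on null sets, there are constants with $c_1\kappa_1=\dots=c_N\kappa_N\geq0$ for which the following hold whenever $\ell,m\geq1$ are distinct.
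\begin{enumerate}[label=(\roman*)]
\item $S_\ell$ is open, its components are convex, and $\partial S_\ell$ is $C^{1,1}$ away from the jump points of $h$.
\item $\partial S_\ell\cap\partial S_m\cap B$ is a finite union of possibly degenerate segments. Each endpoint lies in $\partial G\cap B$ or is a point where $h$ jumps between $\ell$ and $m$.
\item $\partial S_\ell\cap\partial G$ is a finite union of arcs of curvature $\kappa_\ell$. Each endpoint is either a cusp in $B$, as in Theorem \ref{thm:plane}$(iii)$, or a jump point of $h$ that also lies on $\partial S_{\ell'}$ for some $\ell'\notin\{0,\ell\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For unequal weights, full circles cannot be excluded in Theorem \ref{thm:ball}$(iii)$; see Remark \ref{rem:circle}. We do not revisit the results of \cite{Nov} on $\delta=0$ and on the limit $\delta\to0$.
\end{remark}

\subsection{Idea of proof}
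We first trade the area constraints for a penalty term (Lemma \ref{lem:penalty}). This is the volume-fixing idea of Almgren \cite{Alm76}, in a global form like that of \cite{EF11}. Since we do not localize the correcting vector fields, their existence is a matter of linear algebra. Next, the submodularity of perimeter removes the requirement that the chambers be disjoint, so that each one almost minimizes perimeter (Lemma \ref{lem:decouple}). This step is shared with \cite{Wel}, and the argument is that of Caroccia \cite{Car17}, who adapted it from Barozzi and Massari \cite{BM82}.

The place of regularity theory is taken by Lemma \ref{lem:chord}. We describe a set as the points about which a family of closed curves winds an odd number of times. The curves can then be altered freely, with no need to watch for crossings. Replacing an arc by its chord bounds the second differences of the arclength parametrization, which gives $C^{1,1}$ in one step. Two curves of the family cannot touch, because they could be spliced in two ways and one of the splices would have a corner. The regularity of planar almost-minimizers is well known, and comparison with segments is a classical tool for it; see \cite{Mor94b,AP99,ANP02}. What we contribute is this short derivation and the resulting elementary proof of the theorems.

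Once the chambers are $C^{1,1}$, a first variation shows that their boundaries are circular wherever they do not touch. We conclude with an observation from the proof of \cite[Theorem 5.1]{Nov}: distinct tangent circles have no second point in common.

\subsection{Organization of the paper}
Section \ref{sec:prelim} lists the background we use, and Section \ref{sec:chambers} contains the three lemmas. Theorem \ref{thm:plane} is proved in Section \ref{sec:plane}. The additional arguments needed on the ball are in Section \ref{sec:ball}.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notation}
Until we choose open representatives, relations between sets of finite perimeter are understood up to null sets. A \emph{loop} is a closed Lipschitz curve $\gamma$, not necessarily simple. We write $L(\gamma)$ for its length and $[\gamma]$ for the set of points off $\gamma$ about which it has odd winding number. If $\gamma$ is a Jordan curve, $[\gamma]$ is its interior. In general $[\gamma]$ lies in the convex hull of $\gamma$, so
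\begin{equation}\label{eq:area}
|[\gamma]|\leq L(\gamma)^2\,.
\end{equation}
A \emph{system} is a finite or countable family $\Gamma=\{\gamma_i\}$ of non-constant loops with $L(\Gamma):=\sum_iL(\gamma_i)<\infty$. We set
\[
[\Gamma]=[\gamma_1]\,\Delta\,[\gamma_2]\,\Delta\cdots,
\]
which converges in $L^1$ by \eqref{eq:area}.

\subsection{Preliminaries}
We use the following basic facts \cite{Mag12}. Perimeter is lower semicontinuous under $L^1$ convergence and invariant under complementation. A smooth diffeomorphism $\Phi$ of the plane satisfies $P(\Phi(E))\leq\mathrm{Lip}(\Phi)P(E)$. Finally, $P(E\cup F)+P(E\cap F)\leq P(E)+P(F)$, which on passing to complements gives
\begin{equation}\label{eq:submod}
P(E\Delta F)\leq P(E\setminus F)+P(F\setminus E)\leq P(E)+P(F)\,.
\end{equation}

It follows that every system satisfies
\begin{equation}\label{eq:length}
P([\Gamma])\leq L(\Gamma)\,.
\end{equation}
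Indeed, by \eqref{eq:submod} and lower semicontinuity it is enough to consider one loop $\gamma$. If $\gamma$ is polygonal, then $[\gamma]$ is a polygonal region with boundary contained in $\gamma$, and the inequality is clear. Any other loop is a uniform limit of inscribed polygons. These are no longer than $\gamma$, and their winding numbers converge to that of $\gamma$ at each point off $\gamma$. So lower semicontinuity applies once more.

We call $\Gamma$ a \emph{boundary system} for $E$ if $[\Gamma]=E$ and $L(\Gamma)=P(E)$. Such systems exist by the following structure theorem \cite[Corollary 1]{ACMM}; see also \cite[4.2.25]{Fed69}.

\begin{theorem}[Decomposition into Jordan Curves]\label{thm:jordan}
Every set $E\subset\R^2$ of finite area and finite perimeter has a boundary system $\{\gamma_i\}$ consisting of Jordan curves. Moreover, $P(E;U)=\sum_i\Hone(\gamma_i\cap U)$ for every Borel set $U$.
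\end{theorem}

\section{Regularity of the Chambers}\label{sec:chambers}

\subsection{Removing the constraints}
We begin with the constraints on the areas.

\begin{lemma}[Penalization]\label{lem:penalty}
Let $\Sc$ minimize $\F$ in $\mathcal{A}_\delta^\mm$, with $\delta>0$. There is $\Lambda>0$ such that every cluster $\Sc'$ satisfies
\[
\F(\Sc)\leq\F(\Sc')+\Lambda d\,,\qquad\text{where}\quad d=\sum_{\ell=0}^N|S_\ell\Delta S_\ell'|\,.
\]
\end{lemma}

\begin{proof}
Write $S_{N+1}=G$ and $S_{N+1}'=G'$, and note that $|G\Delta G'|\leq d$. Let $n=N+1$ if $|G|>0$ and $n=N$ otherwise, and put $\vv=(|S_1|,\dots,|S_n|)$. The linear map
\[
C_c^\infty(\R^2;\R^2)\to\R^n\,,\qquad X\mapsto\Big(\int_{S_i}\dive X\Big)_{i=1}^n\,,
\]
is onto. For if $\alpha$ is orthogonal to its range, then $\sum_{i=1}^n\alpha_i\mathbf{1}_{S_i}$ has zero distributional gradient and vanishes on $S_0$, whence $\alpha=0$. Choose fields $X_1,\dots,X_n$ that are mapped to the standard basis, and let $\Phi_t=\mathrm{id}+\sum_jt_jX_j$. For small $t\in\R^n$ this is a diffeomorphism with $\mathrm{Lip}(\Phi_t)\leq1+C|t|$. Here and below, constants do not depend on $\Sc'$.

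We may assume $d<\infty$. Let $V_i(t)=|\Phi_t(S_i')|=\int_{S_i'}\det\nabla\Phi_t$ for $1\leq i\leq n$. The derivative $\partial_{t_j}\det\nabla\Phi_t$ equals $\dive X_j+O(|t|)$ and vanishes outside a fixed ball. Therefore
\[
|V(0)-\vv|\leq2d\,,\qquad\|\nabla V(t)-\mathrm{Id}\|\leq C(|t|+d)\,.
\]
If $d$ is at most a small constant $d_0$, the map $t\mapsto t-V(t)+\vv$ is thus $\frac12$-Lipschitz on $\{|t|\leq4d\}$ and sends this ball into itself. At its fixed point, $V(t)=\vv$. When $n=N$ we also have $|\Phi_t(G')|\leq Cd\leq\delta$, after decreasing $d_0$. In either case $\Phi_t(\Sc')\in\mathcal{A}_\delta^\mm$. Hence $\F(\Sc)\leq(1+Cd)\F(\Sc')$, and so $(1-Cd)\F(\Sc)\leq\F(\Sc')$. This is the claim for $d\leq d_0$. For $d>d_0$ it suffices that $\Lambda\geq\F(\Sc)/d_0$.
\end{proof}

Next we dispose of the constraint that the chambers be disjoint. For the rest of this section, $K$ is a closed convex set. It will be $\R^2$ in Section \ref{sec:plane} and $\cl B$ in Section \ref{sec:ball}.

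\begin{definition}
Let $\lambda>0$. A set $E$ of finite perimeter is a \emph{$\lambda$-minimizer in $K$} if
\[
P(E)\leq P(F)+\lambda|E\Delta F|\qquad\text{whenever }E\Delta F\subset K\,.
\]
\end{definition}

\begin{lemma}[Decoupling]\label{lem:decouple}
Let $\{E_\ell\}$ be a finite family of disjoint sets of finite perimeter. Suppose that
\begin{equation}\label{eq:penalized}
\sum_\ell c_\ell P(E_\ell)\leq\sum_\ell c_\ell P(E_\ell')+\Lambda\sum_\ell|E_\ell\Delta E_\ell'|
\end{equation}
for every disjoint family $\{E_\ell'\}$ with $E_\ell\Delta E_\ell'\subset K$. Then each $E_\ell$ is a $\lambda$-minimizer in $K$, where $\lambda=\Lambda/\min_\ell c_\ell$.
\end{lemma}

\begin{proof}
Fix $\ell$ and set $\mathcal{J}(F)=P(F)+\lambda|F\Delta E_\ell|$. Let $F\Delta E_\ell\subset K$ and $\mathcal{J}(F)<\infty$. For $m\neq\ell$ we have $F\cap E_m\subset F\Delta E_\ell\subset K$. Replacing only $E_m$ by $E_m\setminus F$ in \eqref{eq:penalized} gives $P(E_m)\leq P(E_m\setminus F)+\lambda|F\cap E_m|$. By \eqref{eq:submod},
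\[
P(F\setminus E_m)\leq P(F)+P(E_m)-P(E_m\setminus F)\leq P(F)+\lambda|F\cap E_m|\,.
\]
Removing $E_m$ from $F$ lowers $|F\Delta E_\ell|$ by exactly $|F\cap E_m|$, so $\mathcal{J}(F\setminus E_m)\leq\mathcal{J}(F)$. Doing this for each $m\neq\ell$ in turn, we find that $F'=F\setminus\bigcup_{m\neq\ell}E_m$ satisfies $\mathcal{J}(F')\leq\mathcal{J}(F)$. We may now replace only $E_\ell$ by $F'$ in \eqref{eq:penalized}, which gives $P(E_\ell)\leq\mathcal{J}(F')\leq\mathcal{J}(F)$.
\end{proof}

\subsection{Comparison with chords}
We parametrize loops periodically by arclength. It is important that the loops in the next lemma need not be simple.

\begin{lemma}[Regularity of Boundary Systems]\label{lem:chord}
Let $E$ be a $\lambda$-minimizer in $K$ and let $\Gamma$ be any boundary system for $E$.
\begin{enumerate}[label=(\roman*)]
\item If $\gamma\in\Gamma$ and $I$ is an open interval with $\gamma(I)\subset K$, then $\gamma'$ is $2\pi\lambda$-Lipschitz on $I$.
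\item Distinct loops of $\Gamma$ do not meet in the interior of $K$.
\item Only finitely many loops of $\Gamma$ are contained in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:length}, every system $\Gamma'$ with $[\Gamma]\Delta[\Gamma']\subset K$ satisfies
\begin{equation}\label{eq:compare}
L(\Gamma)-L(\Gamma')\leq\lambda\,\big|[\Gamma]\Delta[\Gamma']\big|\,.
\end{equation}

To prove $(i)$, let $t\pm s\in I$ with $0<2s<L(\gamma)$, and set
\[
y^\pm=\gamma(t\pm s)\,,\qquad a=\tfrac12|y^+-y^-|\leq s\,,\qquad b=\sqrt{s^2-a^2}\,.
\]
The arc $\gamma([t-s,t+s])$ lies in the solid ellipse $\{z:|z-y^-|+|z-y^+|\leq2s\}$, which has area $\pi sb$. Let $\Gamma'$ be obtained by replacing this arc with its chord. Winding numbers change only in the convex hull of the arc, which lies in both $K$ and the ellipse. So \eqref{eq:compare} gives $2(s-a)\leq\pi\lambda sb$. Hence
\[
b^2=(s+a)(s-a)\leq2s(s-a)\leq\pi\lambda s^2b\,,
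\]
that is, $b\leq\pi\lambda s^2$. The vectors $y^\pm-\gamma(t)$ have length at most $s$, and their difference has length $2a$. By the parallelogram law,
\[
|\gamma(t+s)-2\gamma(t)+\gamma(t-s)|\leq\sqrt{4s^2-4a^2}=2b\leq2\pi\lambda s^2\,.
\]
Dividing by $s^2$ and letting $s\to0$ shows that $|\gamma''|\leq2\pi\lambda$ on $I$ in the sense of distributions. This proves $(i)$. In particular, $|\gamma'|=1$ everywhere on $I$.

For $(ii)$, suppose that two loops $\gamma,\sigma\in\Gamma$ satisfy $\gamma(0)=\sigma(0)\in\mathrm{int}\,K$. Replace them by the single loop that runs through $\gamma$ and then through $\sigma$. This changes neither $[\Gamma]$ nor $L(\Gamma)$, so $(i)$ applies to the new loop and gives $\gamma'(0)=\sigma'(0)$. Reversing $\sigma$ does not affect the parity of its winding numbers, so the same argument gives $\gamma'(0)=-\sigma'(0)$. This is impossible for unit vectors.

For $(iii)$, let $\Gamma'$ be obtained by deleting a loop $\gamma\subset K$. Then \eqref{eq:compare} and \eqref{eq:area} give $L(\gamma)\leq\lambda L(\gamma)^2$. Thus $L(\gamma)\geq1/\lambda$, while $L(\Gamma)<\infty$.
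\end{proof}

\section{Proof of Theorem \ref{thm:plane}}\label{sec:plane}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
\textit{Step one}: We prove $(i)$. By Lemmas \ref{lem:penalty} and \ref{lem:decouple}, every chamber is a $\lambda$-minimizer in $\R^2$, and therefore so is $\R^2\setminus S_0$. Apply Theorem \ref{thm:jordan} and Lemma \ref{lem:chord} to $S_1,\dots,S_N$ and $\R^2\setminus S_0$. Each of these sets is equivalent to $[\Gamma]$ for a finite family $\Gamma$ of disjoint $C^{1,1}$ Jordan curves. Membership in $[\Gamma]$ changes whenever one of the curves is crossed. We may thus take $S_\ell$ to be an open set which is bounded by its curves and lies locally on one side of them.

These open sets are disjoint, since their intersections are null, and we may take $G=\R^2\setminus\bigcup_\ell\cl S_\ell$. A chamber has density $1/2$ at each of its boundary points. So at most two chambers share a boundary point, and by disjointness their outer normals there are opposite.

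\medskip
\noindent\textit{Step two}: We compute the curvatures. Let $\nu_\ell$ be the outer normal of $S_\ell$ and $k_\ell\in L^\infty(\partial S_\ell)$ the curvature of its boundary. Take $n$, $\vv$, and $X_j$ from the proof of Lemma \ref{lem:penalty}. Given $X\in C_c^\infty(\R^2;\R^2)$, deform $\Sc$ by $\mathrm{id}+sX+\sum_jt_jX_j$. Let $f(s,t)$ be the resulting energy, and let $W(s,t)\in\R^n$ list the areas of the images of $S_1,\dots,S_n$. These functions are smooth near the origin, $\nabla_tW(0,0)=\mathrm{Id}$, and the deformed cluster is admissible when $W=\vv$. The Lagrange multiplier rule gives
\[
\partial_sf(0,0)=\sum_{i=1}^nq_i\,\partial_sW_i(0,0)=\sum_{i=1}^nq_i\int_{S_i}\dive X\,,
\]
where $q_i=\partial_{t_i}f(0,0)$ does not depend on $X$. Since $\int_G\dive X=-\sum_{\ell=0}^N\int_{S_\ell}\dive X$, the right side can be written as $\sum_{\ell=0}^Nc_\ell\kappa_\ell\int_{S_\ell}\dive X$ for constants $\kappa_\ell$. By the first variation of length and the divergence theorem,
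\begin{equation}\label{eq:EL}
\sum_\ell c_\ell\int_{\partial S_\ell}(k_\ell-\kappa_\ell)\,X\cdot\nu_\ell\,d\Hone=0\qquad\text{for all }X\,.
\end{equation}
Hence $k_\ell=\kappa_\ell$ on the part of $\partial S_\ell$ that touches no other chamber. In an open set where $\partial S_\ell$ and $\partial S_m$ coincide, we have $\nu_m=-\nu_\ell$ and $k_m=-k_\ell$. There \eqref{eq:EL} gives $k_\ell=\kappa_{\ell m}$, with $\kappa_{\ell m}$ as in \eqref{eq:kappa}.

\medskip
\noindent\textit{Step three}: We describe $\Sc$ in a small open rectangle $Q$ centered at $x\in\partial S_\ell$. If $x$ is on the boundary of no other chamber, we can choose $Q$ so that
\begin{enumerate}[label=(\alph*)]
\item $\partial S_\ell\cap Q$ is an arc of curvature $\kappa_\ell$ separating $S_\ell$ from $G$.
\end{enumerate}
Otherwise $x\in\partial S_m$ for exactly one $m\neq\ell$. By step one, in suitable coordinates centered at $x$ there are a rectangle $Q=(-r,r)\times(-\rho,\rho)$, meeting no third chamber, and $C^{1,1}$ functions $u\leq w$ from $(-r,r)$ to $(-\rho,\rho)$ such that $u(0)=w(0)=0$ and
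\begin{equation}\label{eq:graphs}
S_\ell\cap Q=\{y\in Q:y_2<u(y_1)\}\,,\qquad S_m\cap Q=\{y\in Q:y_2>w(y_1)\}\,.
\end{equation}
The set $G\cap Q$ is the region strictly between the two graphs.

We claim that $Z=\{u=w\}$ is an interval. If not, there are $a<b$ in $Z$ with $u<w$ on $(a,b)$. By step two, both graphs over $[a,b]$ are arcs of constant curvature. They have the same endpoints, and they are tangent over $b$ because $w-u$ has a minimum there. But a circle or line is determined by two of its points and its tangent at one of them. So $u=w$ just to the left of $b$, a contradiction.

After decreasing $r$ and reflecting if necessary, we are left with three cases.
\begin{enumerate}[label=(\alph*),start=2]
\item $Z=(-r,r)$. The common graph is an arc of curvature $\kappa_{\ell m}$, and $G\cap Q=\emptyset$.
\item $Z=\{0\}$. Both graphs lie in $\partial G$. Being $C^{1,1}$, they are single arcs of curvatures $\kappa_\ell$ and $\kappa_m$, which touch only at $x$.
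\item $Z=(-r,0]$. Over $(-r,0]$ the graphs form one arc of curvature $\kappa_{\ell m}$. Over $[0,r)$ they are arcs of curvatures $\kappa_\ell$ and $\kappa_m$ bounding a cusp of $G$. All three arcs are tangent at $x$.
\end{enumerate}
Finitely many such rectangles cover the compact set $\partial S_\ell$. Each of them meets $\partial S_\ell\cap\partial G$, and every $\partial S_\ell\cap\partial S_m$, in a connected or empty set. These interfaces therefore have finitely many components. By (a)--(d), each component is an arc of the stated curvature, except for the isolated contact points in (c), and an arc can end only as in (d). This proves $(ii)$ and $(iii)$.
\end{proof}

\section{Proof of Theorem \ref{thm:ball}}\label{sec:ball}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Let $J$ be the finite set of jump points of $h$. If $J=\emptyset$, a single chamber fills $B$ and there is nothing to prove. Otherwise $J$ has at least two points, and we denote its convex hull by $\Pi$. All indices below run from $1$ to $N$.

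\medskip
\noindent\textit{Step one}: We confine the interfaces to $\Pi$, by the argument of \cite[Theorem 3.1]{Nov}. Let $E$ be a bounded set of finite perimeter and $H$ an open half-plane with inner normal $e$. The divergence theorem gives $P(E\cap H;\partial H)=\int_{H\cap\partial^*E}e\cdot\nu_E\,d\Hone\leq P(E;H)$, and so $P(E\setminus H)\leq P(E)$. Equality forces $\nu_E=e$ almost everywhere on $H\cap\partial^*E$. In that case the bounded set $E\cap H$ is invariant under translations along $\partial H$, hence null.

Now choose $H$ so that $H\cap\partial B$ is a component of $\partial B\setminus J$, on which $h=\ell$, and take $E=B\setminus S_\ell$. Giving all of $B\cap H$ to $S_\ell$ is admissible. It increases no $P(S_m)$ with $m\neq\ell$, and it changes $P(S_\ell)$ by $P(E\setminus H)-P(E)$. By minimality, $B\cap H\subset S_\ell$. These circular segments cover $B\setminus\Pi$.

\medskip
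\noindent\textit{Step two}: We remove the trace and area constraints by one dilation. Define
\[
T_\ell=\{rx:1<r<2,\ x\in\partial B\setminus J,\ h(x)=\ell\}\,,\qquad E_\ell=S_\ell\cup T_\ell\,.
\]
For any cluster $\Sc'$ with $S_0'=\R^2\setminus B$, put $\hat\F(\Sc')=\sum_\ell c_\ell P(S_\ell'\cup T_\ell)$. On $\mathcal{A}_\delta^h$ this differs from $\F$ by a constant. Suppose that $d=\sum_\ell|S_\ell\Delta S_\ell'|>0$, and let
\[
\theta=\frac{\delta}{\delta+d}\,,\qquad S_\ell''=\theta S_\ell'\cup\{rx:\theta<r<1,\ x\in\partial B\setminus J,\ h(x)=\ell\}\,.
\]
The resulting cluster $\Sc''$ has the required traces, and $|G''|\leq\theta^2(\delta+d)\leq\delta$. The perimeter of $S_\ell'\cup T_\ell$ in $\cl B$ has been multiplied by $\theta$, and at most $\#J$ radial segments of length $1-\theta$ have been added to it. Hence
\[
\hat\F(\Sc)\leq\hat\F(\Sc'')\leq\hat\F(\Sc')+C(1-\theta)\leq\hat\F(\Sc')+Cd/\delta\,.
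\]
By Lemma \ref{lem:decouple}, each $E_\ell$ is a $\lambda$-minimizer in $\cl B$.

\medskip
\noindent\textit{Step three}: We describe the Jordan curves that Theorem \ref{thm:jordan} provides for $E_\ell$. They lie in the support of $P(E_\ell;\cdot)$ and overlap in $\Hone$-null sets. By step one, the part of this support in $\cl B$ lies in $\Pi$. The rest consists of finitely many disjoint open arcs, which we call handles. There is one for each component of $T_\ell$, formed by two radial segments and an arc of $\{|y|=2\}$. A Jordan curve that meets a handle must traverse it, so each handle belongs to exactly one curve. By Lemma \ref{lem:chord}, there are then finitely many curves, and in $B$ they are disjoint and $C^{1,1}$. We choose open representatives in $B$ as in Section \ref{sec:plane}.

Let $x\in J$ be a jump between $\ell$ and $m$. Since $x$ is a vertex of $\Pi$, no unit-speed $C^1$ curve in $\Pi$ passes through it. By Lemma \ref{lem:chord}$(i)$, one of our Jordan curves can pass through $x$ only by entering or leaving a handle there. Exactly one handle of $E_\ell$ and one of $E_m$ end at $x$. No handle of any other chamber does, so the other chambers avoid a neighborhood of $x$. Each of the two curves through $x$ continues into $\Pi$ as an arc which is $C^{1,1}$ up to $x$, and which is transversal to $\partial B$ because it lies in $\Pi$.

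Place the origin at $x$, with the first axis pointing to the center of $B$. Then, up to a reflection, $E_\ell$ and $E_m$ have the form \eqref{eq:graphs} near $x$. Here $u=w=0$ on $(-r,0]$, and $u\leq w$ are $C^{1,1}$ on $[0,r)$.

\medskip
\noindent\textit{Step four}: We conclude. For $X\in C_c^\infty(B;\R^2)$, let $\varphi(X)$ be the first variation of $\F$, and let
\[
\psi(X)=\sum_\ell\int_{S_\ell}\dive X=-\int_G\dive X\,.
\]
If $|G|=0$, all variations are admissible and $\varphi=0$. Otherwise $0<|G|<|B|$, so $\psi\neq0$. Moreover, $\psi(X)>0$ implies $\varphi(X)\geq0$, since such a variation decreases $|G|$. In both cases, linearity gives $\varphi=p\psi$ for some $p\geq0$. Thus \eqref{eq:EL} holds in $B$ with $\kappa_\ell=p/c_\ell$, and $\kappa_{\ell m}=0$.

The alternatives (a)--(d) of Section \ref{sec:plane} follow at the interface points in $B$. At $x\in J$, the proof that $Z=\{u=w\}$ is an interval also applies, because it uses tangency only at the right endpoint $b$, and now $b>0$. So near $x$ the chambers $S_\ell$ and $S_m$ either share a segment ending at $x$, or are separated by a part of $G$ bounded by two arcs ending at $x$. Near a point of $\partial B\setminus J$, one chamber fills $B$. The compactness of $\cl B$ now yields every assertion except convexity.

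Finally, all the curvatures are nonnegative. The local descriptions therefore show that $S_\ell$ is the interior of $\cl S_\ell$, and that every point of $\cl S_\ell$ has a neighborhood meeting $\cl S_\ell$ in a convex set. A closed, connected, locally convex subset of $\R^2$ is convex \cite{Tie28}. Hence the components of $\cl S_\ell$ are convex, and so are their interiors, which are the components of $S_\ell$.
\end{proof}

\begin{remark}[Full circles]\label{rem:circle}
The arcs in \cite[Theorem 1.4]{Nov} are described as having two endpoints. For unequal weights, that statement has to be read as allowing full circles. Take $N=4$ and $c_1=c_2=c_3=1>c_4$, and let $h$ equal $1,2,3$ on three equal arcs. Then $\Pi$ is an equilateral triangle with side $\sqrt3$ and inradius $1/2$. Let $D=\{|y|<1/4\}$ and $\delta=|\Pi|-|D|$.

In a minimizer, $S_1,S_2,S_3$ have no components compactly contained in $B$, since these would cost less as part of $S_4$. Each is thus bounded in $B$ by one curve joining two vertices of $\Pi$. Compare with the cluster made of the three circular segments and $S_4=D$. This shows that the three curves have length at most $\sqrt3+c_4P(D)$, and that $P(S_4)\leq P(D)$. For small $c_4$, the first three chambers therefore avoid $D$ and cover an area less than $|D|$ in $\Pi$. It follows that $0<|S_4|\leq|D|$. Since $S_4$ may be replaced by a disk of equal area inside $D$, it is itself a disk. Its boundary contains no segment, and so is a full circle in $\partial S_4\cap\partial G$.
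\end{remark}

\end{document}
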